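\documentclass[letterpaper]{amsproc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\del}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

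\begin{document}

\title[Quantum Potentials for One-Parameter Degenerations]
{Quantum Potentials for One-Parameter Degenerations of Hodge Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, in every weight, a one-parameter polarized variation of
Hodge structure with a maximally unipotent boundary point of Hodge-Tate
type is the $A$-model variation of a convergent solution of the full WDVV
system. No generation hypothesis is imposed. More generally, every
one-parameter Hodge-Tate degeneration of weight $k$ with $h^{k,0}=1$ is
pulled back from such an $A$-model. In the maximally unipotent case we
determine when the potential is unique, and show that the existence
statement in $r$ parameters holds exactly when $r=1$ or $k\leq 5$. The
Hodge-Tate hypothesis cannot be dropped, and the classical product cannot
be prescribed in advance.
\end{abstract}

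\maketitle

\section{Introduction}
\label{sec:intro}

The genus zero Gromov-Witten invariants of a Calabi-Yau $k$-fold are
commonly packaged in two ways. The first is a potential on
$\oplus_p H^{p,p}$, a solution of the WDVV equations whose third
derivatives define the quantum product. The second, available when the
potential converges, is the $A$-model variation of Hodge structure. It has
weight $k$ and remembers only quantum multiplication by divisor classes, at
points of $H^{1,1}$. The periods of a mirror family deliver the second
object. One would therefore like to know whether an abstract variation with
the right behavior at infinity always has a potential behind it, or whether
the WDVV equations place further constraints on the periods.

For $k=4$, Cattani and Fernandez \cite[Theorem 5.3]{CF1} proved that there
is no further constraint: associative quantum products correspond
bijectively to variations with a maximally unipotent boundary point of
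Hodge-Tate type. The case $k=3$ is due to Pearlstein \cite{Pe}, following
Deligne \cite{De}. In arbitrary weight, Cattani and Fernandez \cite{CF2}
later obtained a bijection with potentials on Frobenius \emph{modules},
which need to satisfy only one graded piece of the WDVV system. Fernandez
and Pearlstein \cite[\S 5]{FP} solved the whole system in two cases: when
$k\leq 5$, and when the module is generated by the unit under
multiplication by divisor classes. The second case rests on the unfolding
theorem of Hertling and Manin \cite{HM}, whose logarithmic form is due to
Reichelt \cite{Re}. For a one-parameter variation, the generation
hypothesis says that all the Hodge numbers are equal to one.

In this paper we remove both restrictions for one-parameter variations.
\emph{Whatever its weight and Hodge numbers, a variation over the punctured
disk with a maximally unipotent boundary point of Hodge-Tate type comes
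from a convergent associative quantum potential.} The same is true, as a
pull-back from a larger base, when $h^{k-1,1}>1$ and the disk accounts for
only one of the expected moduli.

In \S\ref{sec:variations} we recall the local description of variations
and define quantum potentials in any weight. A nilpotent orbit does not
determine a classical product, so we have to choose one. This is done in
\S\ref{sec:algebras}, by identifying the primitive classes with functions
on a finite set in such a way that the classes up to any given degree form
a subalgebra.

In \S\ref{sec:green} we encode the variation in a matrix of
pseudodifferential operators, obtained by inverting the connection and
pairing with the primitive classes. The Hard Lefschetz property gives this
matrix a triangular factorization. In \S\ref{sec:flows} we use the
triangular factor as the initial condition for a family of commuting flows
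of KP type. The subalgebra property preserves enough of the triangular
shape for the flows to obey a weighted form of Griffiths' transversality.
This observation takes the place of the generation hypothesis.

The main result, Theorem~\ref{main}, is proved in \S\ref{sec:quantum}. It
implies that every one-parameter Hodge-Tate degeneration with $h^{k,0}=1$
extends to a variation in $h^{k-1,1}$ parameters with bijective
Kodaira-Spencer map. We also show that, when $h^{k-1,1}=1$, the potential
is unique precisely if $h^{k-p,p}=1$ for all $p\leq k/3$.

Finally, \S\ref{sec:obstructions} shows that three natural strengthenings
of Theorem~\ref{main} are false. One cannot allow two or more parameters in
any weight $k\geq 6$; this completes the list of pairs $(k,r)$ for which
every variation of the type considered in \cite{CF1} has a potential
(Theorem~\ref{range}). One cannot omit the Hodge-Tate hypothesis. Nor can
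one fix the Frobenius algebra arbitrarily beforehand. We do not attempt to
classify the potentials when there are several.

Some of our tools are borrowed. Gorenstein quotients of the coordinate
rings of finite sets are familiar in commutative algebra \cite{Ha, Bo}. The
factorization in \S\ref{sec:flows} is the Sato-Mulase solution of the KP
hierarchy \cite{Mu}, in matrix form. Hierarchies of this kind have been
related to the WDVV equations by van de Leur \cite{vdL} and Barannikov
\cite{Ba2} in the semisimple case, whereas our algebras are local. The
passage from a transversal family to flat coordinates and a potential
follows Barannikov \cite{Ba1} (see also \cite{HM}), and the uniqueness
argument is that of Kontsevich and Manin \cite[Theorem 3.1]{KM}.

\section{Variations and Potentials}
\label{sec:variations}

By a \emph{variation} we mean a germ at the origin of a real polarized
variation of Hodge structure over $(\Delta^*)^r\times\Delta^m$, of weight
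$k\geq 3$, with unipotent monodromy and with $h^{p,k-p}=0$ unless
$0\leq p\leq k$. The coordinates on $(\Delta^*)^r$ are $q_1,\dots,q_r$. Our
conventions are those of \cite[\S 2]{CF1}. In particular, we use freely the
equivalence between nilpotent orbits and mixed Hodge structures polarized
by every element of the monodromy cone \cite[Theorem 2.3]{CF1}.

Let $\{N_1,\dots,N_r;F_0\}$ be a nilpotent orbit on $(V,Q)$, and let
$I^{*,*}$ be the bigrading of its limiting mixed Hodge structure. Set
\begin{equation*}
  V_p := \bigoplus_b I^{k-p,b},\qquad
  \CB(u,v) := (-1)^p\,Q(u,v)\quad (u\in V_p).
\end{equation*}
Our $V_p$ is the $V_{2p}$ of \cite{CF1}. The form $\CB$ is symmetric and
pairs $V_p$ with $V_{k-p}$. The space $\gp_{-1}$ of infinitesimal
isometries of $Q$ of degree one consists of the $\CB$-self-adjoint
endomorphisms of degree one. The following is \cite[Theorem 2.7]{CF1},
together with the horizontality equation that precedes it; see also
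\cite[Theorem 2.8]{CK}.

\begin{theorem}\label{normalform}
  The variations with nilpotent orbit $\{N_1,\dots,N_r;F_0\}$ correspond
  bijectively to the holomorphic germs
  $R\colon(\Delta^{r+m},0)\to(\gp_{-1},0)$ for which the form
  $\Theta=\sum_j N_j\,dq_j/q_j+dR$ satisfies $\Theta\wedge\Theta=0$. As a
  filtered flat bundle with a pairing, the variation attached to $R$ is the
  trivial bundle with fiber $V$, endowed with $Q$ and with
  \begin{equation}\label{bundle}
    \nabla = d+\frac{1}{2\pi i}\,\Theta,\qquad
    \FF^p=\bigoplus_{a\leq k-p}V_a .
  \end{equation}
\end{theorem}

Over $\Delta^*$ we write $\Theta=N(q)\,dq/q$. Here $N(q)$ is an arbitrary
holomorphic germ with values in $\gp_{-1}$ such that $N(0)=N:=N_1$.

Suppose that the limit is of Hodge-Tate type, that is, $I^{a,b}=0$ for
$a\neq b$. We then give $V_p\cong\gr^W_{2k-2p}$ the real structure of
$\gr^W$. The form $\CB$ and the $N_j$ are real, and every $N$ in the open
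monodromy cone satisfies, for $p\leq k/2$,
\begin{equation}\label{HL}
  N^{k-2p}\colon V_p\xrightarrow{\ \sim\ }V_{k-p},\qquad
  (-1)^p\,\CB(v,N^{k-2p}v)>0
\end{equation}
for all nonzero real $v$ in the primitive space $V_p\cap\ker N^{k-2p+1}$.
In this case, and for $m=0$, the origin is a \emph{maximally unipotent
boundary point} \cite[Definition 3.3]{CF1} when $V_0$ is a line $\C e$ and
$N_1e,\dots,N_re$ is a basis of $V_1$. For $r=1$ this just says that
$h^{k,0}=h^{k-1,1}=1$. There is then a \emph{canonical coordinate} $q$,
unique up to scaling, in which $N(q)e=Ne$.

A \emph{graded Frobenius algebra} of weight $k$ is a commutative,
associative graded algebra $V=\oplus_{p=0}^kV_p$, with $V_0$ spanned by the
unit $e$, together with a nondegenerate invariant symmetric form $\CB$
pairing $V_p$ with $V_{k-p}$. We write $L_v$ for multiplication by $v$. A
real algebra is \emph{polarized} by a real $x\in V_1$ if $N=L_x$ satisfies
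\eqref{HL}.

Let $T_0=e,T_1,T_2,\dots$ be a homogeneous basis, of nondecreasing degrees
$d_a$, and write $\dim V_1=r+m$. We denote the dual coordinates by $t_a$
and put
\begin{equation*}
  \del_a=\del/\del t_a,\qquad \deg t_a=1-d_a,\qquad
  q_j=e^{t_j},\quad \deg q_j=0\quad (1\leq j\leq r).
\end{equation*}
Let $t'=(t_{r+1},\dots,t_{r+m})$, and let $t''$ be the collection of the
$t_a$ with $d_a\geq2$. The \emph{classical potential} is
$\phi_0=\frac16\CB(v^2,v)$, where $v=\sum t_aT_a$.

\begin{definition}\label{potential}
  A \emph{quantum potential} of type $(r,m)$ is a function
  $\phi=\phi_0+\phi_\hbar$, where
  $\phi_\hbar\in\C\{q_1,\dots,q_r,t'\}[t'']$ is homogeneous of degree $3-k$
  and vanishes for $q_1=\dots=q_r=0$. It is \emph{associative} if the
  product defined by
  \begin{equation*}
    \CB(T_a*T_b,T_c)=\del_a\del_b\del_c\,\phi
  \end{equation*}
  is associative for all values of the variables, in other words, if $\phi$
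  satisfies all the WDVV equations.
\end{definition}

The homogeneity condition is the dimension axiom for a Calabi-Yau $k$-fold.
For $k=4$ and $m=0$, the functions $(2\pi i)^{-3}\phi(2\pi i z)$ are the
potentials of \cite[Definition 5.1]{CF1}.

\begin{definition}
  The \emph{$A$-model} $\CA(\phi)$ of an associative quantum potential is
  the bundle \eqref{bundle} over $(\Delta^*)^r\times\Delta^m$, with its
  pairing $Q$, defined by
  \begin{equation*}
    \Theta=\sum_{j=1}^{r+m}(T_j\,*)|_{t''=0}\ dt_j .
  \end{equation*}
  We say that $\phi$ \emph{realizes} a variation $\VV$ if
  $\VV\cong\CA(\phi)$ as filtered flat bundles with pairing, over an
  isomorphism of the germs $(\Delta^{r+m},0)$ that preserves the boundary
  divisor.
\end{definition}

\begin{remark}\label{iso}
  The residues of \eqref{bundle} are nilpotent, so the trivial bundle is
  the canonical extension. An isomorphism of two such bundles therefore
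  extends over the boundary. It identifies the residues, the filtrations,
  and the forms $\Theta$ acting on $\gr_\FF$. In the Hodge-Tate case it
  also preserves the monodromy weight filtration, which consists of the
  subbundles $\oplus_{a\geq p}V_a$. It is then graded, and the degree zero
  part of the equation expressing its flatness shows that it is constant.
\end{remark}

\section{Frobenius Algebras from Nilpotent Orbits}
\label{sec:algebras}

From here until the end of \S\ref{sec:quantum} we fix a variation $\VV$
over $\Delta^*$ with Hodge-Tate limit and $h^{k,0}=1$, given by $N(q)$. We
choose a real generator $e$ of $V_0$ and put $x=Ne$.

Let $P$ be the sum of the primitive spaces. By \eqref{HL} it has a real
homogeneous basis $h_0=e,h_1,\dots,h_s$, of degrees
$0=p_0<p_1\leq\dots\leq p_s\leq k/2$, such that
\begin{equation*}
  \eta(h_i,h_j):=\CB(h_i,N^{k-p_i-p_j}h_j)=\eta_i\,\delta_{ij},
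  \qquad \eta_i\in\R\setminus\{0\}.
\end{equation*}
We regard $\eta$ both as a bilinear form on $P$ and as a diagonal matrix.
As the basis $\{T_a\}$ of $V$ we take the vectors $N^lh_i$,
$0\leq l\leq k-2p_i$, with $T_0=e$ and $T_1=x$.

\begin{lemma}\label{nested}
  There is a real, commutative, associative product $\circ$ on $P$, with
  unit $h_0$, for which $\eta$ is invariant and the span of
  $h_0,\dots,h_i$ is a subalgebra for every $i$.
\end{lemma}

\begin{proof}
  We identify the span of $h_0,\dots,h_i$ with the algebra of functions on
  a set of $i+1$ points carrying nonzero real masses, so that $\eta(f,g)$
  is the integral of $fg$. For $i=0$ take one point of mass $\eta_0$. To
  pass from $i-1$ to $i$, pick a point, of mass $\mu$ say, and real numbers
  $a\neq b$ with $ab=-\eta_i/\mu$. Replace the point by two points, of
  masses $\mu b/(b-a)$ and $\mu a/(a-b)$, and pull back the old functions.
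  Let $h_i$ take the values $a$ and $b$ at the new points and vanish
  elsewhere. The two masses add up to $\mu$, the integral of $h_i$ is zero,
  and that of $h_i^2$ is $-\mu ab=\eta_i$. Thus $h_i$ is orthogonal to the
  old functions and has the required norm.
\end{proof}

Fix such a product, and let $\lambda$ be a variable of degree one. Since
$h_i\circ h_j$ involves only those $h_l$ with $p_l\leq\max(p_i,p_j)$, the
module $\widetilde V=\oplus_i\,\C[\lambda]\,\lambda^{p_i}h_i$ is a graded
subalgebra of $P[\lambda]$, where $P$ is placed in degree zero. Map it onto
$V$ by $\lambda^{p_i+l}h_i\mapsto N^lh_i$. The pull-back of $\CB$ is the
invariant form
\begin{equation}\label{reesform}
  (\lambda^af,\lambda^bg)\mapsto\delta_{a+b,k}\,\eta(f,g).
\end{equation}
The kernel of the map is the radical of this form, and so it is an ideal.
Hence $(V,\CB,e)$ becomes a real graded Frobenius algebra with $L_x=N$. It
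is polarized by $x$.

For $T_a=N^lh_i$, define the matrix $c_a$ by
$h_i\circ h_j=\sum_n(c_a)_{jn}h_n$, and set
\begin{equation}\label{Ea}
  \Lambda=\diag(\lambda^{p_0},\dots,\lambda^{p_s}),\qquad
  E_a(\lambda)=\lambda^{d_a}\,\Lambda\,c_a\,\Lambda^{-1}.
\end{equation}
The matrix $c_a\eta$ is symmetric. Moreover, $E_a$ describes multiplication
by the lift $\lambda^{d_a}h_i$ of $T_a$ in the basis $\lambda^{p_j}h_j$ of
$\widetilde V$. The $E_a$ are therefore commuting polynomial matrices, and
\begin{gather}
  \sum_nE_a(N)_{jn}\,h_n=L_{T_a}h_j,\label{Eaction}\\
  E_a(\lambda)_{jn}=0\quad\text{if } p_n>\max(p_j,d_a).\label{Esupport}
\end{gather}

\section{The Green Operator}
\label{sec:green}

In this section and the next, $t=(t',t'')$ stands for the variables $t_a$
with $a\geq2$. For a multi-index $I$ we put
$w(I)=-\deg t^I=\sum_a I_a(d_a-1)\geq0$.

Let $\Psi$ be the ring of formal series $A=\sum_{n\geq0}q^nA_n(\lambda)$,
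with $A_n\in\C((\lambda^{-1}))[[t]]$, and with product
\begin{equation*}
  q^lA(\lambda)\cdot q^nA'(\lambda)=q^{l+n}A(\lambda+n)A'(\lambda).
\end{equation*}
It is a ring of pseudodifferential operators in $\lambda=q\,\del/\del q$.
We write $[A]_+$ for the part of $A$ with nonnegative powers of $\lambda$,
$\CD$ for the subring where $A=[A]_+$, and $\res A\in\C[[q,t]]$ for the
coefficient of $\lambda^{-1}$. The residue is $\C[[q,t]]$-linear on both
sides, and $q\del_q\res A=\res(\lambda A-A\lambda)$. There is an
anti-involution of $\Psi$ given by
\begin{equation*}
  \bigl(q^nt^IA(\lambda)\bigr)^*=(-1)^{w(I)}\,q^nt^IA(-\lambda-n),
  \qquad A\in\C((\lambda^{-1})).
\end{equation*}
On matrices, $*$ also includes transposition.

An element of $\Psi$ has \emph{degree} $\leq\delta$ if
$l-w(I)\leq\delta$ for all its monomials $q^nt^I\lambda^l$. A matrix
$(A_{ij})_{0\leq i,j\leq s}$ over $\Psi$ has degree $\leq\delta$ if each
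$A_{ij}$ has degree $\leq\delta+p_i-p_j$. These bounds add under products,
and $\del_a$ raises them by $d_a-1$. The matrix $E_a$ has degree
$\leq d_a$. In the same way, the monomial $q^nt^IT_b$ of $V[[q,t]]$ has
degree $d_b-w(I)$, and $\End(V)[[q,t]]$ is graded accordingly.

We make $V[[q,t]]$ a $\CD$-module by letting $\lambda$ act as
\begin{equation*}
  D=q\del_q+N(q).
\end{equation*}
For $f,g\in\C[[q,t]]$, $u\in V$ and $v\in V_p$, put
$\pair{fu}{gv}=(-1)^pfg^*\,\CB(u,v)$. As $N(q)$ is self-adjoint of degree
one,
\begin{equation}\label{flat}
  q\del_q\pair uv=\pair{Du}v+\pair u{Dv},\qquad u,v\in V[[q,t]].
\end{equation}
We define the \emph{Green operator} $K$ to be the matrix with entries
\begin{equation}\label{K}
  K_{ij}=(-1)^{p_j}\,
  \CB\bigl(h_i,\ \lambda^{-1}(N(q)\lambda^{-1})^{k-p_i-p_j}\,h_j\bigr)\in\Psi,
\end{equation}
where the product is taken in $\End(V)\otimes\Psi$. Reversing the order of
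the factors gives $K^*=(-1)^{k+1}K$. The coefficient of $q^0$ is the
invertible diagonal matrix
\begin{equation}\label{K0}
  K_0=\lambda^{-k-1}\,\Lambda\,\eta\,\Lambda^* .
\end{equation}

\begin{lemma}\label{residue}
  For $A,A'\in\CD$ we have $\pair{Ah_i}{A'h_j}=\res(A\,K_{ij}\,A'^*)$.
\end{lemma}

\begin{proof}
  The inverse of $\lambda+N(q)$ in $\End(V)\otimes\Psi$ has the two
  expansions
  \begin{equation*}
    \sum_{l\geq0}(-1)^l\lambda^{-1}(N(q)\lambda^{-1})^l
    =\sum_{l\geq0}(-1)^l\,D^l(\mathrm{id}_V)\,\lambda^{-l-1};
  \end{equation*}
  each telescopes to $1$ when multiplied by $\lambda+N(q)$ on the left.
  Apply both to $h_j$ and take $(-1)^{k-p_i}\CB(h_i,\cdot)$. On the left
  only $l=k-p_i-p_j$ contributes, and we obtain
  $K_{ij}=\sum_l(-1)^l\pair{h_i}{D^lh_j}\lambda^{-l-1}$. This is the
  assertion for $A=1$ and $A'=\lambda^l$. By \eqref{flat} and the
  corresponding rule for $\res$, the assertion for $(A,A')$ and
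  $(A,\lambda A')$ implies it for $(\lambda A,A')$. It thus holds for all
  powers of $\lambda$, and the general case follows by sesquilinearity.
\end{proof}

\begin{prop}\label{cholesky}
  There is a lower triangular matrix $S=1+\sum_{n\geq1}q^nS_n(\lambda)$,
  independent of $t$, such that
  \begin{equation*}
    K=S\,K_0\,S^* .
  \end{equation*}
  Each $S_n$ is holomorphic for $|\lambda|>3n/2$, where it satisfies
  $|S_n(\lambda)_{ij}|\leq C^n|\lambda|^{p_i-p_j}$ with $C$ independent of
  $n$. In particular, $S$ and $S^{-1}$ have degree $\leq0$.
\end{prop}

\begin{proof}
  Let $\Omega_n=\{|\lambda+n/2|>n\}$. For $\rho>0$, let
  $\mathfrak A_\rho\subset\Psi$ consist of the series
  $\sum_{n\geq1}q^nA_n(\lambda)$, with $A_n$ holomorphic on $\Omega_n$, for
  which the norm $\sum_n\rho^n\sup_{\Omega_n}|A_n|$ is finite. If
  $\lambda\in\Omega_{l+n}$, then $\lambda+n\in\Omega_l$ and
  $\lambda\in\Omega_n$. Hence $\mathfrak A_\rho$ is a Banach algebra
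  without unit. The map $*$ is an isometry of it. Conjugation by
  $\lambda^{\pm1}$ multiplies $A_n$ by $((\lambda+n)/\lambda)^{\pm1}$, so
  it has norm at most $3$.

  Let $\mathfrak M_\rho$ be the Banach algebra of matrices
  $\Lambda A\Lambda^{-1}$, where $A$ has entries in $\mathfrak A_\rho$,
  with the norm of $A$. Put $Z^\dagger=K_0Z^*K_0^{-1}$. This is an
  anti-involution which exchanges upper and lower triangular matrices. By
  \eqref{K0},
  \begin{equation*}
    (\Lambda A\Lambda^{-1})^\dagger
    =\Lambda\,(\eta\lambda^{-k-1}A^*\lambda^{k+1}\eta^{-1})\,\Lambda^{-1},
  \end{equation*}
  so $\dagger$ is bounded on $\mathfrak M_\rho$, uniformly in $\rho$.

  The matrix $H=KK_0^{-1}-1$ satisfies $H^\dagger=H$ and $H_0=0$. By
  \eqref{K}, each entry of $\Lambda^{-1}KK_0^{-1}\Lambda$ is a sum of
  products of holomorphic germs $f(q)$ and powers of $\lambda$, the
  exponents adding up to zero. It is thus a polynomial in conjugates
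  $\lambda^{-c}f(q)\lambda^c$. It follows that $H\in\mathfrak M_\rho$ for
  small $\rho$, and that its norm tends to zero with $\rho$.

  Let $\pi(Z)$ be the strictly lower triangular part of $Z$ plus half of
  its diagonal. If $Z^\dagger=Z$, then $\pi(Z)+\pi(Z)^\dagger=Z$. For small
  $\rho$, the map $Z\mapsto\pi(H-ZZ^\dagger)$ is a contraction of a small
  ball in $\mathfrak M_\rho$. Its fixed point is lower triangular and
  satisfies $Z+Z^\dagger=H-ZZ^\dagger$. Therefore $S=1+Z$ satisfies
  $SS^\dagger=1+H$, which is the required identity. The estimate holds
  because $|\lambda|>3n/2$ implies $\lambda\in\Omega_n$ and
  $|\lambda+n|\leq2|\lambda|$.
\end{proof}

\section{Commuting Flows}
\label{sec:flows}

We now let the algebra of \S\ref{sec:algebras} act. Set
\begin{equation*}
  U=\exp\Bigl(\sum_{a\geq2}t_aE_a(\lambda)\Bigr).
\end{equation*}
From \eqref{Ea}, \eqref{K0} and the symmetry of $c_a\eta$ we get
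$K_0E_a^*=(-1)^{d_a}E_aK_0$. Since $t_a^*=(-1)^{d_a-1}t_a$, it follows that
\begin{equation}\label{unitary}
  U\,K_0\,U^*=K_0 .
\end{equation}

\begin{prop}\label{dressing}
  There is a unique matrix $G=\sum q^nG_n$ over $\CD$, with $G_0=U$, such
  that $W:=GSU^{-1}$ satisfies $[W]_+=1$. Moreover,
  \begin{enumerate}
  \item $W$ and $W^{-1}$ have degree $\leq0$;
  \item $J_a:=(\del_aG)G^{-1}$ has entries in $\CD$ and degree $\leq d_a$;
  \item the entry $(GKG^*)_{ij}$ has degree $\leq p_i+p_j-k-1$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Comparing coefficients of $q^n$, we see that the condition on $W$ is
  equivalent to the recursion
  \begin{equation}\label{recursion}
    G_n=-\sum_{l=1}^nM_l(G_{n-l}),\qquad
    M_l(g):=\bigl[g(\lambda+l)\,S_l(\lambda)\,U(\lambda)^{-1}\bigr]_+
    U(\lambda).
  \end{equation}
  This gives existence and uniqueness.

  Let $\TT$ be the set of matrices over $\Psi$ in which the coefficient of
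  $t^I$ in the $(i,j)$ entry vanishes unless
  \begin{equation}\label{support}
    p_j\leq\max\bigl(p_i,\ w(I)+1\bigr).
  \end{equation}
  Since $w$ is additive and nonnegative, $\TT$ is a subalgebra. It contains
  the $S_l$, which are lower triangular. It contains $t_aE_a$ by
  \eqref{Esupport}, and hence $U^{\pm1}$. It is also stable under shifts of
  $\lambda$ and under $[\ ]_+$. By \eqref{recursion}, $G$ and $W$ belong to
  $\TT$. If the monomial $q^nt^I\lambda^l$ occurs in $(W-1)_{ij}$, then
  $l\leq-1$, and \eqref{support} gives
  \begin{equation*}
    l-w(I)\leq-1-w(I)\leq p_i-p_j .
  \end{equation*}
  Thus $W$ has degree $\leq0$. So does $W^{-1}$, because $W\equiv1$ modulo
  $q$.

  The matrix $G$ is invertible over $\CD$ because $U$ is. From $G=WUS^{-1}$
  we obtain $J_a=(\del_aW)W^{-1}+WE_aW^{-1}$, which proves (2). Finally,
  Proposition~\ref{cholesky} and \eqref{unitary} give $GKG^*=WK_0W^*$.
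  Since $(K_0)_{ll}$ has degree $2p_l-k-1$, (3) follows.
\end{proof}

The deformed primitive classes are
\begin{equation*}
  \psi_i=\sum_jG_{ij}\,h_j\ \in\ V[[q,t]].
\end{equation*}
Homogeneity will make the dependence of the potential on $t''$ polynomial.
Convergence in $q$ and $t'$ has to be proved. Let $\OO=\C\{q,t'\}$.

\begin{lemma}\label{convergence}
  The vectors $\psi_i$ belong to $V\otimes\OO[[t'']]$.
\end{lemma}

\begin{proof}
  In this proof a subscript $I$ refers to the coefficient of $(t'')^I$. For
  $t''=0$ we have $U=\Lambda\exp(\lambda\sum t_ac_a)\Lambda^{-1}$, and each
  $U_I$ is the product of this matrix with a polynomial in $\lambda$. We
  may therefore fix a polydisk for $t'$ on which the entire functions
  $(U^{\pm1})_I$ are all $O(e^{|\lambda|/2})$. Let $\CE$ be the Banach
  space of matrices $g(t',\lambda)$, holomorphic on the product of this
  polydisk with $\C$, for which
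  \begin{equation*}
    \|g\|=\sup_{i,j,t',\lambda}\ |g_{ij}(t',\lambda)|\,
    (1+|\lambda|)^{p_j}\,e^{-|\lambda|}<\infty .
  \end{equation*}
  Then $U\in\CE[[t'']]$. We define $M_l(g)$ for $g\in\CE$ by reading
  $[\ ]_+$ as the entire part of the Laurent expansion in $|\lambda|>3l/2$.
  This is compatible with Taylor expansion in $t'$. For $|\lambda|\geq3l$,
  \begin{equation*}
    M_l(g)(\lambda)=g(\lambda+l)S_l(\lambda)
    -\Bigl(\frac1{2\pi i}\oint_{|\mu|=2l}
    \frac{g(\mu+l)S_l(\mu)U(\mu)^{-1}}{\lambda-\mu}\,d\mu\Bigr)U(\lambda).
  \end{equation*}
  In this region $|\lambda+l|\geq2|\lambda|/3$. By
  Proposition~\ref{cholesky}, the $(i,j)$ entry of the first term is then
  at most a constant times
  $(eC)^l\|g\|(1+|\lambda|)^{-p_j}e^{|\lambda|}$. The coefficient of
  $(t'')^I$ in the second term is at most a constant, depending on $I$,
  times $l^k(e^4C)^l\|g\|e^{|\lambda|/2}$. For $|\lambda|\leq3l$ we use the
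  maximum principle, at the cost of a further factor $e^{3l}$. Hence the
  coefficients of $M_l$ are bounded operators on $\CE$, with
  \begin{equation*}
    \|M_{l,I}\|\leq b_I\,C_1^{\,l}
  \end{equation*}
  for constants $b_I$ and a constant $C_1$ independent of $I$ and $l$.

  Regarding $q$ as a scalar parameter, we can write \eqref{recursion} as
  $(1+\sum_lq^lM_l)\,G=U$. On a small disk we have $C_1|q|<1/2$ and
  $\|\sum_lq^lM_{l,0}\|<1/2$. There the operator can be inverted order by
  order in $t''$, and every $G_I$ is a bounded holomorphic function of $q$
  with values in $\CE$. Cauchy's inequalities give
  \begin{equation*}
    G_I=\sum_{l\geq0}g_l(q,t')\,\lambda^l,\qquad |g_l|=O(e^l/l!).
  \end{equation*}

  On the other hand, let $\Phi(z)$ solve $d\Phi/dz=\Phi\,N(qe^z)$ with
  $\Phi(0)=1$. Then $D^lh_j$ is the $l$-th derivative of $\Phi(z)h_j$ at
  $z=0$. For small $q$, the function $\Phi$ is uniformly bounded on
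  $|z|\leq3$, so that $|D^lh_j|=O(l!/3^l)$. As $e<3$, the series
  $(\psi_i)_I=\sum_{j,l}(g_l)_{ij}D^lh_j$ converges uniformly near the
  origin.
\end{proof}

We write $L_t=\sum_{a\geq2}t_aL_{T_a}$. It is homogeneous of degree one.

\begin{prop}\label{higgs}
  There is a $\CB$-self-adjoint $X_1\in\End(V)\otimes\OO[t'']$, homogeneous
  of degree one, with $X_1|_{q=0}=L_t$ and $X_1|_{t=0}=0$, such that the
  matrices
  \begin{equation*}
    C_1=N(q)+q\del_qX_1,\qquad C_a=\del_aX_1\quad(a\geq2)
  \end{equation*}
  commute with one another.
\end{prop}

\begin{proof}
  Define $Y\in\End(V)\otimes\OO[[t'']]$ on the basis $\{T_a\}$ by
  \begin{equation*}
    Y(N^lh_i)=D^l\psi_i,\qquad 0\leq l\leq k-2p_i .
  \end{equation*}
  For $q=0$ we have $G=U$ and $D=N$, so $Y=\exp L_t$ by \eqref{Eaction}.
  For $t=0$ the matrix $G=WS^{-1}$ has degree $\leq0$, and hence so does
  $Y$.

  Let $\widehat Y$ be the adjoint of $Y$, defined by
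  $\pair{\widehat Yu}v=\pair u{Yv}$. Taking adjoints preserves degrees. By
  Lemma~\ref{residue} and Proposition~\ref{dressing}(3), for all
  $l,l'\geq0$ the function
  \begin{equation*}
    \pair{D^l\psi_i}{D^{l'}\psi_j}
    =\res\bigl(\lambda^l\,(GKG^*)_{ij}\,(-\lambda)^{l'}\bigr)
  \end{equation*}
  has degree $\leq(l+p_i)+(l'+p_j)-k$. Since $\CB$ pairs $V_p$ perfectly
  with $V_{k-p}$, the vector $\widehat YD^l\psi_i$ has degree $\leq l+p_i$.
  In particular, $\widehat YY$ has degree $\leq0$. It equals $1$ at the
  origin, so its inverse also has degree $\leq0$. Writing
  $Y^{-1}=(\widehat YY)^{-1}\widehat Y$, we conclude that
  \begin{equation}\label{keybound}
    Y^{-1}D^l\psi_i\ \text{ has degree }\leq l+p_i\quad
    \text{for every } l\geq0 .
  \end{equation}
  Now $\del_aD^l\psi_i=\sum_j\lambda^l(J_a)_{ij}\psi_j$. Thus
  \eqref{keybound} and Proposition~\ref{dressing}(2) give the weighted
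  transversality conditions
  \begin{equation}\label{transversality}
    \deg Y^{-1}\bigl(q\del_qY+N(q)Y\bigr)\leq1,\qquad
    \deg Y^{-1}\del_aY\leq d_a .
  \end{equation}

  Since $Y=1$ at the origin, it factors uniquely over $\OO[[t'']]$ as
  $Y=XZ$, where $Z^{\pm1}$ has degree $\leq0$ and $X=1+X_1+X_2+\cdots$,
  with $X_j$ homogeneous of degree $j$. Indeed, modulo $t''$ this is the
  block Gauss decomposition. It lifts order by order in $t''$, by splitting
  the error $X^{-1}YZ^{-1}-1$ into its parts of positive and nonpositive
  degree. Being homogeneous, $X_1$ is polynomial in $t''$. By uniqueness,
  $X=\exp L_t$ for $q=0$, and $X=1$ for $t=0$.

  The bounds \eqref{transversality} are unaffected by the factor $Z$, so
  they hold for $X$. But for $X$ the two expressions have no terms of
  degree less than $1$ and $d_a$, respectively. They are thus equal to
  their components of those degrees:
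  \begin{equation*}
    X^{-1}\bigl(q\del_qX+N(q)X\bigr)=C_1,\qquad X^{-1}\del_aX=C_a .
  \end{equation*}
  With $\del_1=q\del_q$, the operators $\del_a+C_a$, $a\geq1$, are
  therefore conjugate under $X$ to the commuting operators
  $D,\del_2,\del_3,\dots$. As $\del_aC_b=\del_bC_a$, we obtain
  $[C_a,C_b]=0$.

  Finally, $\widehat XX=\widehat Z^{-1}(\widehat YY)Z^{-1}$ has degree
  $\leq0$, and so $\widehat X_1=-X_1$. The coefficient of $t^I$ in $X_1$
  raises degrees in $V$ by $w(I)+1$, while $(t^I)^*=(-1)^{w(I)}t^I$. Hence
  $\widehat X_1$ is minus the $\CB$-adjoint of $X_1$, and $X_1$ is
  self-adjoint.
\end{proof}

\section{Quantum Products}
\label{sec:quantum}

It remains to integrate the commuting matrices of Proposition~\ref{higgs}
to a potential.

\begin{theorem}\label{main}
  Let $\VV$ be a germ of a real polarized variation of Hodge structure over
  $\Delta^*$, of any weight $k\geq3$, as in \S\ref{sec:variations}. Assume
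  that $h^{k,0}=1$ and that the limiting mixed Hodge structure is of
  Hodge-Tate type. Put $m=h^{k-1,1}-1$. Then there exist
  \begin{itemize}
  \item a real graded Frobenius algebra structure on $(V,\CB,e)$, polarized
    by $x=Ne$, with $L_x=N$,
  \item an associative quantum potential $\phi$ of type $(1,m)$ on it, and
  \item an embedded disk
    $\gamma\colon(\Delta,0)\to(\Delta\times\Delta^m,0)$, transverse to the
    boundary divisor,
  \end{itemize}
  such that $\VV\cong\gamma^*\CA(\phi)$ as filtered flat bundles with
  pairing. Any of the algebras of \S\ref{sec:algebras}, which depend only
  on the nilpotent orbit, may be used.

  In particular, if the origin is a maximally unipotent boundary point,
  then $\VV$ is realized by an associative quantum potential.
\end{theorem}

\begin{proof}
  With $t_1=\log q$, put
  \begin{equation*}
    A=t_1N+\int_0^q\bigl(N(q)-N\bigr)\frac{dq}{q}+X_1 .
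  \end{equation*}
  Then $dA=\sum_{a\geq1}C_a\,dt_a$, and $A-\sum_{a\geq1}t_aL_{T_a}$ has
  entries in $q\,\OO[t'']$. Define functions $\tau_a$ by
  $Ae=\sum_{a\geq1}\tau_aT_a$. Each $\tau_a-t_a$ lies in $q\,\OO[t'']$ and
  is homogeneous of degree $1-d_a$. Hence $\tilde q=e^{\tau_1}$ is a unit
  multiple of $q$, and $(\tilde q,\tau')$ are local coordinates, so that
  $\OO=\C\{\tilde q,\tau'\}$. The $\tau''$ are homogeneous polynomials in
  the variables $t''$, all of negative degree, with invertible linear part.
  Therefore $\OO[t'']=\OO[\tau'']$.

  Set $\tilde C_0=1$ and $\tilde C_a=\del A/\del\tau_a$ for $a\geq1$. The
  latter are linear combinations of the $C_b$, so they commute and are
  self-adjoint. By construction $\tilde C_ae=T_a$. It follows that
  \begin{equation*}
    T_a*T_b:=\tilde C_aT_b=\tilde C_a\tilde C_b\,e
  \end{equation*}
  is a commutative, associative product with unit $e$, for which $\CB$ is
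  invariant. It reduces to the classical product at $\tilde q=0$. The
  functions
  \begin{equation*}
    f_{abc}=\CB(T_a*T_b-T_aT_b,\ T_c)\ \in\ \tilde q\,\OO[\tau'']
  \end{equation*}
  are symmetric in $a,b,c$, homogeneous of degree $d_a+d_b+d_c-k$, and zero
  if an index is $0$. As
  $\del\tilde C_a/\del\tau_d=\del\tilde C_d/\del\tau_a$, the derivative
  $\del f_{abc}/\del\tau_d$ is symmetric in all four indices.

  The operator $\del/\del\tau_1=\tilde q\,\del/\del\tilde q$ is bijective
  on $\tilde q\,\OO[\tau'']$. We may thus define
  \begin{equation*}
    \phi_\hbar=(\del/\del\tau_1)^{-3}f_{111},
  \end{equation*}
  which is homogeneous of degree $3-k$. By the symmetry just noted,
  \begin{equation*}
    \frac{\del^3f_{abc}}{\del\tau_1^3}
    =\frac{\del^3f_{111}}{\del\tau_a\,\del\tau_b\,\del\tau_c},
  \end{equation*}
  so the $f_{abc}$ are the third derivatives of $\phi_\hbar$. Consequently
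  $\phi=\phi_0(\tau)+\phi_\hbar$ is an associative quantum potential of
  type $(1,m)$ in the coordinates $\tau$.

  Let $\gamma$ be the curve $t'=t''=0$, parametrized by $q$. Along it
  $\tau''=0$ by homogeneity, and
  \begin{equation*}
    \gamma^*\sum_{j=1}^{1+m}\tilde C_j\,d\tau_j=\gamma^*dA
    =N(q)\,\frac{dq}q .
  \end{equation*}
  By Theorem~\ref{normalform}, $\gamma^*\CA(\phi)\cong\VV$.
\end{proof}

We have not assumed that the limit splits over $\R$. The real structure of
$\VV$ extends to $\CA(\phi)$ in all cases, and this gives a purely
Hodge-theoretic consequence.

\begin{corollary}
  Under the hypotheses of Theorem~\ref{main}, $\VV$ is the restriction to
  $\Delta^*\times\{0\}$ of a real polarized variation of Hodge structure
  over $\Delta^*\times\Delta^m$ whose Kodaira-Spencer map, from the tangent
  bundle to $\mathrm{Hom}(\FF^k,\FF^{k-1}/\FF^k)$, is an isomorphism.
\end{corollary}

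\begin{proof}
  Apply Theorem~\ref{normalform} to the nilpotent orbit of $\VV$ and to
  $\Theta=dA|_{t''=0}$, in the coordinates $(q,t')$. The restriction to
  $t'=0$ is $\VV$, by the uniqueness in that theorem. The last assertion
  follows from $\tilde C_je=T_j$.
\end{proof}

We next decide when the correspondence is one-to-one, as it is in weight
four. Suppose that $h^{k-1,1}=1$ and that $q$ is canonical. A
\emph{realization of $\VV$ on $(V,\CB,e)$} is a graded Frobenius product,
together with an associative potential of type $(1,0)$, such that $T_1=x$
and $(x\,*)|_{t''=0}=N(q)$. The proof of Theorem~\ref{main} produces one,
since in this case $\tau_1=t_1$. Two realizations are isomorphic if they
differ by a graded isometry fixing $e$ and $x$.

\begin{theorem}\label{unique}
  If $h^{k-p,p}=1$ for $0\leq p\leq k/3$, then $\VV$ has exactly one
  realization on $(V,\CB,e)$. Otherwise it has infinitely many pairwise
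  non-isomorphic ones.
\end{theorem}

\begin{proof}
  Assume the condition on the Hodge numbers. Then $V_p\otimes\OO$ is
  spanned by $N(q)^pe$ for $p\leq k/3$. Given two realizations, let
  $\delta_n$ be the difference of the $n$-th derivatives of their
  potentials along $t''=0$. For $n\geq3$ we view it as a symmetric
  $\OO$-multilinear form on $V\otimes\OO$. It vanishes on homogeneous
  arguments $v_i$ unless $\sum_i(\deg v_i-1)=k-3$, and this forces some
  $v_i$ to have degree at most $k/3$. To prove that $\delta_n=0$, it
  therefore suffices to treat the case where one argument is $N(q)^pe$.

  For $n=3$, associativity shows that this vector acts as $N(q)^p$ in both
  products. So $\delta_3=0$, and the two products agree along $t''=0$. Let
  $n\geq4$, and assume that $\delta_3,\dots,\delta_{n-1}$ vanish. Then
  $\delta_n$ vanishes if one of its arguments is $e$ or $x$. Differentiate
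  the identity $\CB(a*x,b*c)=\CB(a*b,x*c)$ in $n-3$ further directions and
  subtract the two versions. The terms involving only lower derivatives
  cancel, as do those in which $x$ is an argument of $\delta_n$. We are
  left with
  \begin{equation*}
    \delta_n(N(q)a,\,b,\,c,\dots)=\delta_n(a,\,b,\,N(q)c,\dots).
  \end{equation*}
  Hence $\delta_n(N(q)^pe,b,c,\dots)=\delta_n(e,b,N(q)^pc,\dots)=0$. The
  two potentials thus have the same third derivatives. These determine the
  classical product, at $q=0$, and then $\phi_\hbar$.

  If the condition fails, then $s\geq1$ and $3p_1\leq k$. For an algebra of
  \S\ref{sec:algebras}, the forms $\CB(u,x^{k-2p_1}v)$ and
  $\CB(uv,x^{k-3p_1}w)$ on $V_{p_1}$ recover the subalgebra of
  $(P,\circ,\eta)$ spanned by the $h_i$ with $p_i\leq p_1$. The masses of
  the points of the corresponding finite set are therefore invariants of
  the realization. In the proof of Lemma~\ref{nested}, the first step
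  creates a point of mass $\eta_0\eta_1/(\eta_1+\eta_0a^2)$, which we need
  never split again. Varying $a$ gives infinitely many isomorphism classes,
  and Theorem~\ref{main} applies to each of them.
\end{proof}

\section{Obstructions}
\label{sec:obstructions}

We now show that Theorem~\ref{main} cannot be extended in three natural
directions. We begin with the number of parameters, where the obstruction
is elementary.

\begin{theorem}\label{range}
  For integers $k\geq3$ and $r\geq1$, the following are equivalent.
  \begin{enumerate}
  \item Every variation of weight $k$ over $(\Delta^*)^r$ with a maximally
    unipotent boundary point of Hodge-Tate type is realized by an
    associative quantum potential.
  \item Either $r=1$ or $k\leq5$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The case $r=1$ is Theorem~\ref{main}. The case $k\leq5$ is known
  \cite{CF2, FP}, and we only recall the reason. The bundle \eqref{bundle}
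  does not change if we replace the real structure by that of $\gr^W$, so
  we may assume that the limit splits over $\R$. By
  \cite[Theorem 4.1]{CF2}, in canonical coordinates
  $\Theta=\sum_j(T_j\,*)|_{t''=0}\,dt_j$ for a function
  $\phi_0+\phi_\hbar$ of the shape described in
  Definition~\ref{potential}. Here the cubic form $\phi_0$ is dictated by
  $\CB$ and the $N_j$, because $k\leq5$. Let $C_a=T_a\,*$. The function
  $\CB([C_a,C_b]T_c,T_d)$ is symmetric under the exchange of $(a,b)$ with
  $(c,d)$, has degree $d_a+d_b+d_c+d_d-k$, and vanishes if an index is $0$.
  It can be nonzero only if three of the degrees equal one. It therefore
  vanishes for $t''=0$, since $\Theta\wedge\Theta=0$. It depends on $t''$
  only if $k=5$ and all four degrees equal one, and it is then linear in
  the $t_u$ with $d_u=2$. The identity
  $\del_u[C_a,C_b]+\del_a[C_b,C_u]+\del_b[C_u,C_a]=0$ shows that it
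  vanishes in this case too.

  Now let $r\geq2$ and $k\geq6$. Let $Y$ be the blow-up of
  $\mathbb P^{k-1}$ at $r-2$ points. On $V'=H^*(\mathbb P^1\times Y,\C)$,
  let $N_1$ be multiplication by the class of a point of $\mathbb P^1$, and
  let $N_2,\dots,N_r$ be multiplication by ample classes forming a basis of
  $H^2(Y)$. Let $V''=\C[y]/(y^{k-3})$, with $y^i$ in degree $i+2$, with
  $\CB(y^i,y^j)=\delta_{i+j,k-4}$, and with every $N_j$ acting as $y$. On
  the orthogonal sum $V'\oplus V''$, all positive combinations of the $N_j$
  satisfy \eqref{HL}. We obtain a nilpotent orbit with a maximally
  unipotent boundary point of Hodge-Tate type, in which $N_1^2e=0$ and
  $N_1^2\neq0$. In an $A$-model the residues are multiplication operators,
  and $L_T^2e=0$ implies $L_T^2=L_{T^2}=0$. By Remark~\ref{iso}, this
  variation is not realized.
\end{proof}

The definition of a maximally unipotent boundary point in \cite{CF1} does
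not force the limit to be of Hodge-Tate type. For $r=1$ it asks that
$I^{k,k}$ and $I^{k-1,k-1}=NI^{k,k}$ be lines and that
$I^{k,k-1}=I^{k-2,k}=0$. We have not tried to minimize the weight in the
next two examples.

\begin{prop}
  There is a variation of weight $29$ over $\Delta^*$, with a maximally
  unipotent boundary point and $h^{29,0}=h^{28,1}=1$, which is not realized
  by an associative quantum potential on any graded Frobenius algebra,
  polarized or not.
\end{prop}

\begin{proof}
  Let $P$ have basis $e,u,u',v,v'$, of degrees $0,2,5,11,14$. Let $\eta_q$
  be the symmetric form whose only nonzero values on this basis are
  \begin{equation*}
    \eta_q(e,e)=\eta_q(u,v)=\eta_q(u',v')=1,\qquad
    \eta_q(u,u')=q^2,\qquad \eta_q(u',u')=q .
  \end{equation*}
  For $0\leq p\leq14$, let $V_p$ be a copy of the span $P_{\leq p}$ of the
  basis vectors of degree at most $p$. Let $V_{29-p}$ be its dual, and let
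  $\CB$ be the duality pairing. Define $N(q)$ by the inclusions
  $V_p\to V_{p+1}$ for $p<14$, by their transposes, and by
  $\eta_q\colon V_{14}\to V_{15}$.

  Let $g$ be a basis vector of degree $p$, and let $g^\vee$ be its
  $\eta_0$-dual, of degree $p^\vee$. The vectors $N^lg$, with $g\in V_p$
  and $0\leq l\leq n:=29-p-p^\vee$, form a basis of $V$. Give $N^lg$ the
  type $(29-p-l,\,29-p^\vee-l)$, and define a real structure by
  $\overline{N^lg}=i^{-p-p^\vee}N^lg^\vee$. Since
  $Q(g,N^ng^\vee)=(-1)^p$, the form $Q$ is real and
  $i^{p^\vee-p}Q(g,N^n\bar g)=1$. We thus have a polarized mixed Hodge
  structure. By Theorem~\ref{normalform}, $N(q)$ defines a variation with
  the stated properties.

  Suppose that it is realized. By Remark~\ref{iso}, $V\otimes\C\{q\}$ has a
  graded, commutative, associative, $\CB$-invariant product for which
  $N(q)$ is a multiplication operator. After multiplying the product by an
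  invertible function, we may take $e$ to be the unit. For $a\in V_p$ and
  $b\in V_{p'}$ with $p,p'\leq14$, we have
  $\eta_q(a,b)=\CB(a,N(q)^{29-p-p'}b)$, and this depends only on the
  product $ab$.

  Since $u^2\in P_{\leq4}$ and $\eta_q(u^2,e)=\eta_q(u,u)=0$, we have
  $u^2=\alpha u$ for some $\alpha\in\C\{q\}$. Write
  $uu'=\beta u'+\beta'u+\beta''e\in P_{\leq7}$. The equality
  $\eta_q(uu',u)=\eta_q(u^2,u')$ gives $\beta=\alpha$. Next,
  \begin{equation*}
    \alpha q+\beta'q^2=\eta_q(uu',u')=\eta_q(u,u'^2)\in q^2\,\C\{q\},
  \end{equation*}
  because $u'^2\in P_{\leq10}$. Hence $\alpha(0)=0$.

  Now set $q=0$, so that $u^2=0$. In $uv\in P_{\leq13}$, the coefficient of
  $e$ is $\eta_0(uv,e)=1$ and that of $v$ is
  $\eta_0(uv,u)=\eta_0(u^2,v)=0$. It follows that $\eta_0(uv,uv)=1$. This
  contradicts $(uv)^2=u^2v^2=0$.
\end{proof}

In weight four the correspondence of \cite{CF1} holds over each framed
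Frobenius algebra. One might hope that Theorem~\ref{main} likewise holds
for every algebra compatible with the nilpotent orbit. It does not.

\begin{prop}
  For every sufficiently large $k$ there is a real graded Frobenius algebra
  $V$ of weight $k$, with $V_1=\C x$ and polarized by $x$, with the
  following property. Some variation over $\Delta^*$ having the nilpotent
  orbit of $(V,x)$ is not realized by any associative quantum potential on
  $V$ with $T_1=x$.
\end{prop}

\begin{proof}
  Let $P$ be the algebra of functions on two disjoint copies of the set of
  $40$th roots of unity, with $\eta(f,g)=\sum fg$. Let $\zeta_\pm$ be the
  tautological function on one copy, extended by zero to the other. Let
  $R\subset P[x]$ be the graded algebra generated by
  \begin{equation*}
    x,\qquad y=x^2\zeta_+,\qquad \bar y=x^2\bar\zeta_+,\qquad
    z=x^2\zeta_-,\qquad \bar z=x^2\bar\zeta_- .
  \end{equation*}
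  It does not depend on $k$. The ideals $I_+=(y,\bar y)$ and
  $I_-=(z,\bar z)$ satisfy $I_+I_-=0$. The element $y\bar y$ acts as $x^4$
  on $I_+$, and $z\bar z$ acts as $x^4$ on $I_-$.

  For $k\geq80$, let $V$ be the quotient of $R$ by the radical of the form
  \eqref{reesform}, with $x$ in place of $\lambda$. Write
  $R_p=x^pP_{\leq p}$. The primitive space of degree $p$ is $x^pP_p$, where
  $P_p$ is the orthogonal complement of $P_{\leq p-1}$ in $P_{\leq p}$. It
  is nonzero only for even $p\leq40$, and $\eta$ is positive definite on
  real functions, so $x$ polarizes $V$. Note that $\dim P_2=4$. Since
  $\zeta_\pm^{20}$ is orthogonal to $P_{\leq39}$,
  \begin{equation}\label{relations}
    x^{k-79}y^{20}=x^{k-79}z^{20}=0\quad\text{in } V.
  \end{equation}

  For $A=R$ or $A=V$, let $H(A)$ be the commutative algebra generated by
  symbols $[a]$, linear in $a\in A$, subject to
  \begin{equation*}
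    [1]=0,\qquad [x]=1,\qquad [ab]+[a][b][x^2]=[ax][b]+[a][bx].
  \end{equation*}
  Let $\phi=\phi_0+qf(t'')+O(q^2)$ be an associative potential on $V$, and
  let $N(q)=(x\,*)|_{t''=0}$. Send $[a][b]\cdots$ to the derivative of
  $e^{t_1}f$ at the origin of $V$ in the directions $a,b,\dots$. This
  defines a linear form $\ell$ on $H(V)$, because the third relation is the
  coefficient of $q$ in $\CB(a*b,x*x)=\CB(a*x,b*x)$. It satisfies
  \begin{equation}\label{twopoint}
    \ell([a][b])=\ell([x][a][b])=\CB(N'(0)a,b).
  \end{equation}
  We shall find linear relations among the products $[a][b]$.

  Let $H'(A)$ be obtained from $H(A)$ by adjoining $x_1,x_2$ with
  $x_1+x_2=[x^2]$ and $x_1x_2=[x^2]^2-[x^3]$. It is free of rank two over
  $H(A)$. Put $\xi=x_1-x_2$, $a_1=[ax]-x_2[a]$ and $a_2=[ax]-x_1[a]$. Then
  \begin{equation}\label{leibniz}
    a_1-a_2=\xi\,[a],\qquad [ab]=a_1[b]+[a]\,b_2,\qquad (ab)_i=a_ib_i .
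  \end{equation}
  The first two identities are immediate. For the third, one has
  $(x^2)_i=x_i^2$, hence $(ax)_i=x_ia_i$ by the second identity, and then
  $(ab)_1=[a\cdot bx]-x_2[ab]=a_1b_1$; the case $i=2$ is symmetric.

  By \eqref{leibniz}, $H'(R)$ is finitely generated. Let
  $\mathfrak m=(x_1,x_2)$, and let $\mathfrak b$ be the ideal generated by
  the $a_1b_2$ and $a_2b_1$ with $a\in I_+$ and $b\in I_-$. The element
  $-\xi^2[y\bar y][z\bar z]$ acts on $\mathfrak b$ as $x_1^4x_2^4$. An
  element of $\mathfrak b$ killed by a power of $\xi$ is therefore killed
  by a power of $\mathfrak m$. By the Artin-Rees lemma there is an integer
  $c$, independent of $k$, such that $\mathfrak b\cap\mathfrak m^c$
  contains no nonzero element of this kind.

  Consider forms $\alpha,\beta$ of degree $15$ in two indeterminates
  $x_1,x_2$, divisible by $x_2^4$ and $x_1^4$ respectively, such that
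  \begin{equation*}
    \alpha\,x_1^{k-3}+\beta\,x_2^{k-3}=(x_1-x_2)^{17}\,\nu,\qquad
    \nu=\sum_{i+j=k-5}\nu_{ij}\,x_1^ix_2^j .
  \end{equation*}
  These are $17$ conditions on $24$ coefficients, and $\nu$ determines
  $(\alpha,\beta)$. So the forms $\nu$ make up a space of dimension at
  least $7$, and all are divisible by $x_1^4x_2^4$. In $H'(R)$ put
  \begin{equation*}
    \theta=y_1z_2\Bigl(\alpha\,x_1^{k-79}\,(y_1[\bar y])^{19}
    +\beta\,x_2^{k-79}\,(-z_2[\bar z])^{19}\Bigr),
  \end{equation*}
  let $\theta'$ be its image under the exchange of the indices $1$ and $2$,
  and let
  \begin{equation*}
    \sigma=\theta+\theta'+\sum\nu_{ij}\,[x^iy][x^jz].
  \end{equation*}
  After inverting $\xi$, the elements $y_1[\bar y]$ and $-z_2[\bar z]$ act
  on $y_1z_2$ as $x_1^4/\xi$ and $x_2^4/\xi$, so that
  $\theta=y_1z_2\,\nu/\xi^2$. Also
  \begin{equation*}
    [x^iy][x^jz]=-\bigl(x_1^ix_2^j\,y_1z_2+x_2^ix_1^j\,y_2z_1\bigr)/\xi^2 .
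  \end{equation*}
  Thus $\sigma$ is killed by a power of $\xi$. For $i,j\geq4$ we have
  $x^iy\in I_+^2$ and $x^jz\in I_-^2$, and \eqref{leibniz} shows that
  $[x^iy][x^jz]$ lies in $\mathfrak b$ and in $\mathfrak m^{i+j-2}$. Hence
  $\sigma\in\mathfrak b\cap\mathfrak m^{k-79}$, and $\sigma=0$ for
  $k\geq c+79$. By \eqref{relations}, $\theta$ and $\theta'$ map to zero in
  $H'(V)$. We conclude from \eqref{twopoint} that
  \begin{equation*}
    \sum\nu_{ij}\,\CB\bigl(N'(0)\,x^iy,\ x^jz\bigr)=0 .
  \end{equation*}

  The vectors $x^iy$ and $x^jz$, $0\leq i,j\leq k-4$, are linearly
  independent in $V$. We have therefore obtained at least seven independent
  linear conditions on the space of elements of $\gp_{-1}$ that kill $e$.
  Every element of that space occurs as $N'(0)$ for some variation, written
  in its canonical coordinate. By Remark~\ref{iso}, isomorphic variations
  differ by a scaling of $q$ and a graded isometry commuting with $L_x$.
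  Such an isometry affects our conditions only through the group $O(P_2)$,
  of dimension six. A general $N'(0)$ is thus not realized.
\end{proof}

\end{document}
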